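\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sign}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\title{\textbf{Random bipartite networks of phase-repulsive oscillators are non-frustrated, with or without a topological scale}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of phase-repulsive oscillators is non-frustrated if it reaches anti-phase synchrony from almost all initial phases. Such networks have been designed by evolutionary optimisation and found to have narrowly distributed degrees. We prove that large ones can be obtained with no optimisation. With probability tending to one, a randomly growing bipartite network becomes non-frustrated at the very step at which its last isolated node disappears. Almost all bipartite networks with prescribed degrees are also non-frustrated, provided the degrees exceed an absolute constant and the hubs obey a mild bound. This covers power laws of every exponent above two, and yields non-frustrated networks without short rings. The known spectral criteria for global synchronisation cannot hold on bipartite networks. We replace them by a criterion that combines expansion with the imbalance of two-colourings.
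\end{abstract}

\section{Introduction}

How the wiring of a network selects its collective states is a basic question about complex systems. It is best understood for identical Kuramoto oscillators with attractive coupling, where one asks whether almost all initial phases lead to synchrony. A large enough minimum degree guarantees this~\cite{ling,kst}, and the critical value has recently been reported to be about $0.693N$ for $N$ nodes~\cite{critical}. Good expansion is also sufficient. Abdalla et al.\ used it to prove global synchronisation of random graphs above the connectivity threshold, and of random regular graphs of large degree~\cite{abdalla}. Jain, Mizgerd and Sawhney sharpened the first result to the exact moment of connectivity~\cite{jms}. McRae obtained a simple criterion in terms of the normalised Laplacian~\cite{mcrae}. Random cubic graphs, in contrast, do not synchronise globally~\cite{cubic}.

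Much less is known for repulsive coupling, under which linked oscillators seek opposite phases. All links can be satisfied only in a bipartite network. Even then the dynamics may be trapped in a frustrated state, as happens on the 6-node ring. Levnaji\'c~\cite{lev} therefore designed non-frustrated networks by simulated annealing, testing each rewiring on a sample of initial phases. The resulting networks, of up to 100 nodes, had a narrow degree distribution and many 4-node rings. He attributed this topological scale to the repulsive dynamics, and concluded that large non-frustrated networks are assembled from small non-frustrated motifs. The evidence was numerical.

On a bipartite network, shifting the phases of one side by $\pi$ turns repulsion into attraction. However, the theorems above do not carry over. The minimum degree is at most $N/2$. The adjacency spectrum is symmetric, which violates the two-sided expansion used in~\cite{abdalla,jms}. The criterion of~\cite{mcrae} asks that the largest eigenvalue of the normalised Laplacian be less than twice the second smallest, whereas here the former is $2$ and the latter is at most $1$ (for $N\ge3$). Wu~\cite{wu} excludes spurious local minima for distance-hereditary graphs. These include some bipartite networks, but none with an induced ring longer than four.

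In this paper we develop a criterion suited to bipartite networks. With it we prove that almost all of them are non-frustrated, both at given size above the connectivity threshold and for a wide class of given degrees. In these regimes the evolutionary search can be replaced by a single random draw with a proven guarantee. We also find that the topological scale of~\cite{lev} is typical, but is not required by the dynamics.

We consider a simple non-directed network with $N$ nodes and $L$ links. Node $v$ has neighbourhood $\partial v$ and degree $k_v\ge1$. The dynamics and the total frustration are, as in~\cite{lev},
\begin{equation}
\dot\p_i=-\frac1{k_i}\sum_{j\in\partial i}\sin(\p_j-\p_i)=-\frac{L}{k_i}\frac{\partial F}{\partial\p_i},
\qquad
F=\frac1L\sum_{\text{links }ij}\big[1+\cos(\p_j-\p_i)\big].
\label{model}
\end{equation}
We call the network \textit{non-frustrated} if it is connected and Lebesgue-almost all initial phases converge to a state with $F=0$. That state is unique up to rotation. A null set must be excluded, because the in-phase state is always an equilibrium. How common are non-frustrated networks, and which degree sequences can they have?

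\section{Results}

We denote the two sides of a bipartite network by $A$ and $B$. The phrase ``with high probability'' (w.h.p.) means with probability tending to one as the network grows. All proofs are given in Methods.

We begin with networks in which only the numbers of nodes and links are prescribed. An isolated node is an obvious obstacle, and it turns out to be the only one.

\begin{theorem}\label{process}
Fix $\kappa\ge1$, and let $|A|=m$ and $|B|=n$ with $m\le n\le\kappa m$. Insert the $mn$ possible links in uniformly random order, and let $G_L$ consist of the first $L$ of them. Then w.h.p., simultaneously for all $L<mn$, the network $G_L$ is non-frustrated if and only if it has no isolated node.
\end{theorem}

\begin{corollary}\label{typical}
Fix $\e>0$ and let $(\frac12+\e)N\ln N\le L\le(\frac14-\e)N^2$. A fraction $1-o(1)$ of all labelled bipartite networks with $N$ nodes and $L$ links are non-frustrated. In a uniformly chosen non-frustrated network of this size, w.h.p.\ all but $o(N)$ nodes have degree $(1+o(1))\,2L/N$.
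\end{corollary}

This establishes, for the uniform ensemble, the peak at $2L/N$ observed in~\cite{lev}. It also shows that the peak is already present among all bipartite networks, before any selection for the dynamics.

We next prescribe every degree, allowing both hubs and a bounded mean degree. Let $\Delta_A$ and $\Delta_B$ be the largest degrees on the two sides. Consider the sum of the $\Delta_A$ largest degrees in $B$ and the sum of the $\Delta_B$ largest degrees in $A$, and let $J$ be the greater of the two. This is the bipartite form of a parameter used by Gao and Ohapkin~\cite{gao}, and $J\le\Delta_A\Delta_B$.

\begin{theorem}\label{degrees}
(a) There are absolute constants $d_0$ and $C$ with the following property. Take any realisable bipartite sequence of positive degrees with $J\le10^{-4}L$, and let $\ell$ be the number of nodes of degree below $d_0$. A uniformly chosen simple bipartite network with these degrees is non-frustrated with probability at least
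\[
1-C\big(\ell^2/L+1/L^2\big).
\]
(b) For each fixed $d\ge2\cdot10^4$, a uniformly chosen $d$-regular bipartite network is w.h.p.\ non-frustrated.
\end{theorem}

Part (a) places no restriction on the ratio of the two sides or on the shape of the degree distribution, beyond the stated bounds. Bipartite networks with given degrees can be sampled almost uniformly in polynomial time~\cite{bbv}. For $\ell=o(\sqrt L)$ we thus obtain a polynomial-time design method that succeeds w.h.p.\ and never integrates Eq.~\ref{model}.

\begin{corollary}\label{shapes}
(a) Fix $\gamma>2$, and give each side the scale-free degrees $k_i=\lceil d_0(n/i)^{1/(\gamma-1)}\rceil$, $1\le i\le n$. For large $n$ these degrees are realisable, and a fraction $1-O(n^{-2})$ of the realisations are non-frustrated.

(b) For every $d\ge2\cdot10^4$ and every $g$, there are arbitrarily large non-frustrated $d$-regular networks with no ring shorter than $g$.
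\end{corollary}

An even ring of length at least six, taken alone, has a stable frustrated (twisted) state. For $g\ge6$, part (b) therefore gives non-frustrated networks in which \textit{every} ring is frustrated on its own.

Both theorems follow from a deterministic criterion. For a function $f$ on one side, put
\[
\av f=\frac1L\sum_vk_vf_v,\qquad \|f\|^2=\av{|f|^2},\qquad Pf(j)=\frac1{k_j}\sum_{i\in\partial j}f_i .
\]
Here $Pf$ is a function on the other side, and $\av{Pf}=\av f$. Subscripts indicate the side when necessary. A \textit{colouring} is a function $\xi$ on one side with values $\pm1$. We use three quantities.
\begin{itemize}
\item The \textit{second singular value} $\sigma$ is the least number such that $\|Pf-\av f\|\le\sigma\|f-\av f\|$ for all $f$ on either side.
\item The \textit{bias} measures how badly neighbourhoods can misrepresent a colouring:
\[
\Gamma=\max_\xi\sum_vk_v\Big(|P\xi(v)-\av\xi|-\tfrac1{30}\Big)_+ .
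\]
The maximum is over colourings of either side, the sum is over the opposite side, and $a_+=\max(a,0)$.
\item The \textit{imbalance} measures how far every colouring of $A$ is from splitting all neighbourhoods evenly:
\[
I=\min_{\xi}\sum_{j\in B}|h_j|,\qquad h_j=\sum_{i\in\partial j}\xi_i .
\]
Either side may be chosen to play the role of $A$.
\end{itemize}

\begin{theorem}\label{criterion}
A bipartite network without isolated nodes is non-frustrated if
\[
\text{(a)}\quad \sigma\le\tfrac14\ \text{ and }\ I>44\,\Gamma,
\qquad\text{or}\qquad
\text{(b)}\quad \sigma\le\tfrac1{50}\ \text{ and }\ I>5\sigma^2L .
\]
In both cases every equilibrium with $F>0$ is linearly unstable.
\end{theorem}

The role of $I$ can be seen on a complete bipartite network with even sides, where $\sigma=\Gamma=0$. Split $A$ evenly between the phases $0$ and $\pi$, and $B$ evenly between $\pm\pi/2$. This \textit{square state} is an equilibrium with $F=1$ and zero Hessian, despite perfect expansion. We show that any frustrated equilibrium which is not linearly unstable must be so close to a square state that rounding it produces a colouring of small imbalance. Random networks have no such colouring.

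\section{Discussion}

Our results separate two statements that simulations could not distinguish. A typical non-frustrated network of given size does have a topological scale, by Corollary~\ref{typical}. Yet when a scale-free hierarchy is imposed, as in Corollary~\ref{shapes}, almost all bipartite networks are again non-frustrated. Nor are 4-node rings needed, since frustration can be removed by expansion and imbalance, which are properties of the network as a whole.

The proofs concern only the critical points of $F$. They therefore apply equally without the factor $1/k_i$ in Eq.~\ref{model}, and to attractive coupling on the same networks. In that language, Theorems~\ref{process} and~\ref{degrees}(b) are the bipartite counterparts of the results of~\cite{jms} and~\cite{abdalla,mcrae}. Theorem~\ref{degrees}(a) also reaches heterogeneous degree sequences, which the random models in those works do not cover.

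There are several limitations. The random-network results are asymptotic, and do not certify the 100-node examples of~\cite{lev}. We do not claim that the evolutionary algorithm samples uniformly. Our constants are far from optimal: the general proof gives $d_0=10^{35}$, compared with $2\cdot10^4$ in the regular case. Some degree bound is necessary, since a 2-regular network is a union of rings, and~\cite{cubic} suggests that degree three is also too small. The true minimum degree remains open, as does the question of whether the bound on $J$ can be removed.

\section{Methods}

We first prove the criterion, and then verify it in each random ensemble.

\medskip
\noindent\textbf{Preliminaries.} Call an equilibrium \textit{weakly stable} if the Hessian of $F$ there is positive semidefinite. Eq.~\ref{model} is the gradient flow of an analytic function on a flat torus. Every trajectory therefore converges to an equilibrium, by \L ojasiewicz's theorem. By the centre-stable manifold theorem, the initial phases whose limit is not weakly stable form a null set (see~\cite{glpr,mcrae}). Moreover, $\sigma<1$ implies connectedness. For Theorem~\ref{criterion} it thus suffices to exclude weakly stable equilibria with $F>0$.

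Fix a weakly stable equilibrium. Put $\theta=\p$ on $A$ and $\theta=\p-\pi$ on $B$, and write
\[
z_v=(x_v,y_v)=(\cos\theta_v,\sin\theta_v),\qquad c_{ij}=z_i\cdot z_j .
\]
An overline denotes the average over links $ij$, with $i\in A$ and $j\in B$. Set $\Lambda=\overline{c_{ij}}=1-F$. The equilibrium equation reads $Pz(v)=r_vz_v$, where $r_v$ is the mean of $c$ over the links at $v$. Weak stability reads
\begin{equation}
\overline{c_{ij}(\psi_i-\psi_j)^2}\ge0\qquad\text{for all real }\psi .
\label{hess}
\end{equation}
Taking $\psi$ supported at one node gives $r_v\ge0$. Since $\av r_A=\av r_B=\Lambda$, expanding the square gives
\begin{equation}
\overline{c_{ij}\psi_i\psi_j}\le\Lambda\qquad\text{whenever }|\psi|\le1 .
\label{cut}
\end{equation}
The order parameter $\rho_A=\av z_A$ equals $\av{rz}_B$, so $|\rho_A|\le\Lambda$. The same bound holds for $\rho_B=\av z_B$.

We shall also use a standard anti-concentration bound. If $Y$ is a sum of independent Bernoulli variables and has variance $V$, then
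\begin{equation}
\max_a\Pr(Y=a)\le\sqrt{\pi/(8V)} .
\label{anti}
\end{equation}
Indeed, its characteristic function has modulus at most $e^{-V(1-\cos t)}\le e^{-2Vt^2/\pi^2}$ on $[-\pi,\pi]$, and Fourier inversion gives the bound. It applies to hypergeometric variables too, since they are distributed as such sums~\cite{vm}.

\medskip
\noindent\textbf{Proof of the criterion.} Suppose that $F>0$ at our weakly stable equilibrium. We first show that
\begin{equation}
\Lambda\le\sigma+4\sigma^2 .
\label{incoherent}
\end{equation}
Let $s_A=\|z-\rho_A\|_A\le1$ and $s_B=\|z-\rho_B\|_B\le1$. If $z$ were constant on one side, then $Pz=rz$ with $r\ge0$ would force $F=0$. Hence $s_A,s_B>0$. For $j\in B$ we use an inequality familiar from the analysis of power methods~\cite{lys}:
\[
\big|\,|\rho_A|z_j-\rho_A\big|\le\big|\,|\rho_A|-r_j\big|+|r_jz_j-\rho_A|\le2\,|Pz(j)-\rho_A| .
\]
The mean minimises the mean-square distance, so taking norms gives $|\rho_A|s_B\le2\sigma s_A$. Similarly $|\rho_B|s_A\le2\sigma s_B$, and so $|\rho_A||\rho_B|\le4\sigma^2$. Now $\Lambda\le\rho_A\cdot\rho_B+\sigma s_As_B$ proves Eq.~\ref{incoherent}.

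Next, for any choice of coordinate axes, colour $A$ by $\xi=\sgn x$, with $\sgn0=1$. Since $|Px|\le r$,
\begin{equation}
I/L\le\av{|P\xi|}_B\le\Lambda+\av{1-|x|}_A .
\label{round}
\end{equation}
We bound the right-hand side in two ways.

\smallskip
\textit{Case (a).} Here Eq.~\ref{incoherent} gives $\Lambda\le\frac12$. The sum defining $\Gamma$ is convex in $\xi$, so it is at most $\Gamma$ for every function with values in $[-1,1]$. For two such functions $f,g$ on opposite sides, it follows that
\begin{equation}
\big|\overline{fg}-\av f\av g\big|=\big|\av{g\,(Pf-\av f)}\big|\le\tfrac1{30}\av{|g|}+\Gamma/L .
\label{sample}
\end{equation}
Rotate the axes so that $p=\av{|x|}_A$ is as large as possible, and put
\[
q=\av{|y|}_A,\qquad p'=\av{|x|}_B,\qquad q'=\av{|y|}_B,\qquad \omega=\tfrac1{30}(p'+q)+2\Gamma/L .
\]
We have $q\le p$, $p+q\ge1$ and $p'+q'\ge1$. In particular $p\ge\frac12$.

Let $|\psi|\le1$. Apply Eq.~\ref{sample} to $\psi x$, with $g$ its restriction to $B$, and to $\psi y$, with $g$ its restriction to $A$. Adding the results,
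\[
\big|\overline{c_{ij}\psi_i\psi_j}-\av{\psi z}_A\cdot\av{\psi z}_B\big|\le\omega .
\]
For $\psi=1$ this gives $\Lambda\le\Lambda^2+\omega$, and hence $\Lambda\le2\omega$. Together with Eq.~\ref{cut} it then gives
\[
\av{\psi z}_A\cdot\av{\psi z}_B\le3\omega\qquad\text{whenever }|\psi|\le1 .
\]
Take $\psi=\sgn x$. The vector $\av{\psi z}_A$ has first coordinate $p$, and has length at most $p$ by the choice of axes. It therefore equals $(p,0)$, and $pp'\le3\omega$. Taking $\psi=\sgn y$ gives $qq'-pp'\le3\omega$, so $qq'\le6\omega$. Consequently
\[
p'\le2pp'\le6\omega,\qquad q\le q(p'+q')\le pp'+qq'\le9\omega .
\]
Substituting in the definition of $\omega$ yields $\omega\le\omega/2+2\Gamma/L$, that is, $\omega\le4\Gamma/L$. Since $1-|x|\le|y|$, Eq.~\ref{round} gives $I/L\le\Lambda+q\le11\omega\le44\Gamma/L$. This contradicts (a).

\smallskip
\textit{Case (b).} As in~\cite{ling,kst}, adding Eq.~\ref{hess} for $\psi=x$ and $\psi=y$ gives $\overline{c_{ij}^2}\le\Lambda$. Let $\zeta=e^{2\mathrm i\theta}$, $\alpha=|\av\zeta_A|$ and $\beta=|\av\zeta_B|$. Let $Q$ be the mean of $(z_i\cdot z_j)^2$ when $i\in A$ and $j\in B$ are drawn independently with weights $k/L$. The identity $(z_i\cdot z_j)^2=\frac12(1+\mathrm{Re}\,\zeta_i\zeta_j^*)$ gives $Q\ge\frac12(1-\alpha\beta)$ and
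\[
\Lambda\ge\overline{c_{ij}^2}\ge Q-\tfrac\sigma2\sqrt{(1-\alpha^2)(1-\beta^2)}\ge Q-\tfrac\sigma2(1-\alpha\beta)\ge(1-\sigma)Q .
\]
Rotate the axes so that $\av\zeta_A=\alpha$. Then $\av{xy}_A=0$ and $\av{y^2}_A=\frac12(1-\alpha)\le Q$. Also $Q=\|x\|_A^2\|x\|_B^2+\|y\|_A^2\|y\|_B^2$, so
\[
\Lambda\le\rho_A\cdot\rho_B+\sigma\big(\|x\|_A\|x\|_B+\|y\|_A\|y\|_B\big)\le\Lambda^2+\sigma\sqrt{2Q} .
\]
Together these imply $\Lambda(1-\Lambda)^2\le2\sigma^2/(1-\sigma)$. By Eq.~\ref{incoherent} we have $\Lambda\le0.022$, and hence $\Lambda\le2.2\sigma^2$ and $Q\le2.3\sigma^2$. Since $1-|x|\le y^2$, Eq.~\ref{round} gives $I/L\le\Lambda+Q\le5\sigma^2$. This contradicts (b), and Theorem~\ref{criterion} is proved. \qed

\medskip
\noindent\textbf{Counting links between sets.} The \textit{volume} of a set of nodes is the sum of their degrees. For $S\subset A$ and $T\subset B$, of volumes $s$ and $t$, let $e(S,T)$ count the links between them. Put
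\[
D(S,T)=e(S,T)-st/L,\qquad u=\min(s,t),\qquad w=\max(s,t),\qquad\eta=10^{-3}.
\]
We always have $|D|\le u$, and complementing either set changes the sign of $D$. Part (ii) below is a weak converse of the expander mixing lemma, of the kind proved in~\cite{bl,butler}.

\begin{lemma}\label{counts}
(i) We have $\Gamma\le4KN$ if
\begin{equation}
|D(S,T)|\le\eta u+KN\qquad\text{for all }S,T .
\label{quasi}
\end{equation}
(ii) We have $\sigma\le\frac14$ if $|D(S,T)|\le w/256$ for all $S,T$.
\end{lemma}

\begin{proof}
(i) By symmetry, consider a colouring of $A$, and let $S=\{\xi=1\}$. For every $T$ we have $\sum_{v\in T}k_v(P\xi(v)-\av\xi)=2D(S,T)$. As $2\eta<\frac1{30}$, the nodes with $P\xi-\av\xi>\frac1{30}$ contribute at most $2KN$ to the bias. So do those with $P\xi-\av\xi<-\frac1{30}$.

(ii) For $f\ge0$ on $A$ and $g\ge0$ on $B$,
\[
L\big(\overline{fg}-\av f\av g\big)=\int_0^\infty\!\!\int_0^\infty D(\{f>a\},\{g>b\})\,da\,db .
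\]
Let $s(a)$ and $t(b)$ be the volumes of the level sets. Bound $|D|$ by $s(a)$ when $b<a/16$, by $t(b)$ when $a<b/16$, and by $(s(a)+t(b))/256$ elsewhere. The integral then has modulus at most
\[
\tfrac18\Big(\int a\,s(a)\,da+\int b\,t(b)\,db\Big)=\tfrac L{16}\big(\|f\|^2+\|g\|^2\big).
\]
Splitting general $f,g$ into positive and negative parts gives $|\overline{fg}-\av f\av g|\le\frac18(\|f\|^2+\|g\|^2)$. For unit norms this is $\frac14$.
\end{proof}

For prescribed degrees we control the link counts by the switching method; see~\cite{gao} and the references there.

\begin{lemma}\label{switch}
Choose the network uniformly with given degrees, and suppose $L'=L-2J>0$. For non-empty $S,T$, put $X=e(S,T)$ and $\mu=st/L'$. Then
\begin{equation}
\Pr(X\ge\mu+a)\le\Big(1+\frac a{2\mu}\Big)^{-a/2}\qquad\text{for }a\ge2 .
\label{tail}
\end{equation}
If $s+t<L'$, then also $\Pr(X\ge1)\le st/(L'-s-t)$.
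\end{lemma}

\begin{proof}
In a network with $X=\nu+1$, choose a link $ij$ with $i\in S$, $j\in T$, and a link $i'j'$ with $i'\notin S$, $j'\notin T$. Replace them by $ij'$ and $i'j$. There are $L-s-t+\nu+1$ candidates for $i'j'$. At most $2J$ of them touch $\partial i\cup\partial j$, and all the others produce a simple network with $X=\nu$. Each such network arises in at most $(s-\nu)(t-\nu)$ ways. Hence, for $0\le\nu<u$,
\[
(\nu+1)(L'-s-t+\nu+1)\Pr(X=\nu+1)\le(s-\nu)(t-\nu)\Pr(X=\nu).
\]
Summing over $\nu$ gives the last claim. For $\mu\le\nu<u$ we have
\[
0<(s-\nu)(t-\nu)=\mu L'-\nu(s+t-\nu)\le\mu(L'-s-t+\nu).
\]
So $\Pr(X=\nu+1)\le\frac\mu{\nu+1}\Pr(X=\nu)$ for all integers $\nu\ge\mu$. Summing, $\Pr(X\ge\nu+1)\le\frac\mu{\nu+1}\Pr(X\ge\nu)$. Apply this to all integers $\nu+1$ in $[\mu+a/2,\lceil\mu+a\rceil]$. There are at least $a/2$ of them, which gives Eq.~\ref{tail}.
\end{proof}

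\noindent\textbf{Networks with prescribed degrees.} We prove Theorem~\ref{degrees}(a). Set
\[
\delta=10^{-4},\qquad K=3\cdot10^4,\qquad H=352K,\qquad\beta=(\eta/8)^2,\qquad d_0=10^{35}.
\]
Call a node \textit{light} if its degree is below $d_0$, and \textit{heavy} otherwise. By enlarging $C$ we may assume that $L$ is large and $\ell\le\sqrt L$. Since $N\ge\sqrt L$, probabilities exponentially small in $N$ are $O(L^{-2})$. By Lemma~\ref{switch}, some two light nodes are linked with probability $O(\ell^2/L)$. It remains to prove the following.
\begin{quote}
$(*)$ If $J\le\delta L$ and $\ell\le\sqrt L$, then with probability $1-O(L^{-2})$ either two light nodes are linked or condition (a) of Theorem~\ref{criterion} holds.
\end{quote}

\textit{Bias.} In Lemma~\ref{switch} we have $\mu\le st/L+3\delta u$ and $\mu\le2st/L\le2u$. Apply Eq.~\ref{tail} with $a=\eta u/2+KN$, first to $S,T$, and then with the set of larger volume complemented. Since $3\delta<\eta/2$,
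\[
\Pr\big(|D(S,T)|>\eta u+KN\big)\le2(1+\eta/8)^{-KN/2}\le2\cdot4^{-N}.
\]
There are $2^N$ pairs $S,T$. Thus Eq.~\ref{quasi} holds, and $\Gamma\le4KN$, except with probability at most $2^{1-N}$.

\smallskip
\textit{Expansion.} We verify the hypothesis of Lemma~\ref{counts}(ii). Since $N\le2L/d_0+\sqrt L$, we have $KN\le\eta\beta L$. So for $w\ge\beta L$, Eq.~\ref{quasi} gives $|D|\le2\eta w$. For $w<\beta L$ we have $D\ge-\beta w$. As $3\eta<1/256$, it suffices to show that $e(S,T)\le3\eta w$ in this range.

Fix an integer $w$ with $d_0\le w<\beta L$, and sets $S,T$ of heavy nodes with volumes at most $w$. Then $\mu\le2w^2/L\le\eta w/2$, and Eq.~\ref{tail} with $a=\eta w/2$ gives
\[
\Pr\big(e(S,T)\ge\eta w\big)\le\Big(\frac{8w}{\eta L}\Big)^{\eta w/4}\le\Big(\frac wL\Big)^{\eta w/8}.
\]
Each set consists of at most $w/d_0$ nodes chosen from at most $L/d_0$. The number of pairs is therefore at most $(eL/w)^{2w/d_0}\le(L/w)^{\eta w/16}$. Since $w\ln(L/w)$ increases in our range, the total failure probability is at most
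\[
\sum_w(w/L)^{\eta w/16}\le L\,(d_0/L)^{\eta d_0/16}=O(L^{-2}).
\]

Next apply Eq.~\ref{tail} to a single heavy node $v$ and the light nodes of the opposite side. Here $\mu\le2d_0k_v/\sqrt L\le\eta k_v/2$, and we take $a=\eta k_v/2$. The probability that $v$ has at least $\eta k_v$ light neighbours is at most
\[
\big(8d_0/(\eta\sqrt L)\big)^{\eta k_v/4}=O(L^{-8}).
\]
We sum this over at most $2L$ nodes.

Outside these exceptional events, take any $S,T$ with $w<\beta L$. At most $\eta w$ links between them have two heavy ends, and at most $\eta(s+t)$ have exactly one. If no two light nodes are linked, then $e(S,T)\le3\eta w$, and so $\sigma\le\frac14$.

\smallskip
\textit{Imbalance.} Name the sides so that $|A|\le|B|=n$. Then $44\cdot4KN\le Hn$, so it suffices to show $I>Hn$. From $J\ge\Delta_AL/n$ we get $\Delta_A\le\delta n$. Hence $L\le\delta n^2$ and $\ell\le n/100$.

Given a colouring $\xi$ of $A$, call a pair of distinct nodes $j,j'\in B$ \textit{balanced} if both are heavy and
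\[
|h_j|,|h_{j'}|\le4H,\qquad|\partial j\cap\partial j'|\le\tfrac14\min(k_j,k_{j'}).
\]
Suppose $\sum_j|h_j|\le Hn$. Then at least $n/2$ heavy nodes have $|h_j|\le4H$. For each $j$ we have $\sum_{j'}|\partial j\cap\partial j'|\le\delta nk_j$, so at most $4\delta n^2$ pairs violate the intersection condition. Thus at least $n^2/10$ pairs are balanced. Label $B$ by the residues modulo $n$, and group the pairs by the value of $j+j'$. This partitions them into $n$ fixed matchings, one of which contains at least $n/10$ balanced pairs.

We show that this is unlikely by reshuffling the neighbours within pairs, a device used for anti-concentration in~\cite{cook}. Fix $\xi$ and one of the matchings. Condition on $\partial j\cap\partial j'$ and $\partial j\cup\partial j'$ for each of its pairs, and on the neighbourhoods of the unmatched nodes of $B$. The symmetric difference $Z$ of each pair is then divided uniformly between $j$ and $j'$, subject to their degrees. These divisions are independent for different pairs, because every combination of them gives a simple network with the prescribed degrees.

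Consider a pair with $k_j\le k_{j'}$ that is balanced for at least one division. Then $|Z|\ge\frac32k_j$, and $j$ receives between $\frac34d_0$ and $|Z|/2$ elements of $Z$. Moreover,
\[
\Big|\sum_{i\in Z}\xi_i\Big|\le8H+\tfrac12k_j\le\tfrac12|Z|,
\]
so each colour occupies at least a quarter of $Z$. The number of positive elements received by $j$ is thus hypergeometric, with variance at least $\frac34d_0\cdot\frac3{16}\cdot\frac12\ge d_0/16$. At most $4H+1$ of its values give $|h_j|\le4H$. By Eq.~\ref{anti}, the pair is balanced with conditional probability at most $4(4H+1)/\sqrt{d_0}\le2^{-30}$. Summing over colourings, matchings and subsets of a matching,
\[
\Pr(I\le Hn)\le2^n\cdot n\cdot2^n\cdot(2^{-30})^{n/10}=n2^{-n}.
\]
This proves $(*)$ and Theorem~\ref{degrees}(a). \qed

\medskip
\noindent\textbf{Regular networks.} We prove Theorem~\ref{degrees}(b). Let $|A|=|B|=n$ and $L=dn$. For fixed $d\ge3$, the second adjacency eigenvalue of a random $d$-regular bipartite graph is w.h.p.\ at most $2\sqrt{d-1}+o(1)$~\cite{bdh}. So w.h.p.\ $\sigma\le2/\sqrt d\le\frac1{50}$. By Theorem~\ref{criterion}(b) it suffices to show $I>20n$. We may work in the configuration model, which is simple with probability bounded away from zero, and is uniform when conditioned on being simple.

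Fix a colouring with a fraction $p$ of positive nodes. The event $\sum_j|h_j|\le20n$ requires $|2p-1|\le20/d\le10^{-3}$. The signs arriving at the $dn$ link ends in $B$ are distributed as independent signs, each positive with probability $p$, conditioned on their total. That total is the most likely one, so it has probability at least $1/(dn+1)$. For independent signs, $h_j$ has fixed parity, and Eq.~\ref{anti} gives
\[
\mathbb E\,e^{-|h_j|/20}\le\frac{1.26}{\sqrt d}\coth\frac1{20}\le\frac{25.3}{\sqrt d}.
\]
Markov's inequality and a sum over colourings yield $\Pr(I\le20n)\le(dn+1)(50.6\,e/\sqrt d)^n$. This tends to zero, since $50.6\,e<138<\sqrt d$. \qed

\medskip
\noindent\textbf{Randomly growing networks.} We prove Theorem~\ref{process}. A network with an isolated node is disconnected, so only the other implication needs proof, and we may assume $L\ge n$. Order the links by independent uniform labels in $[0,1]$, and let $G(p)$ contain those with label at most $p$. For $p=L/(mn)$, the law of $G_L$ is that of $G(p)$ conditioned on an event of probability at least $1/(mn+1)$. Call an event \textit{negligible} if its probability in $G(p)$ decays faster than every power of $n$, uniformly in $p$. Negligible events can then be excluded for all $L$ at once. Put $p_0=10^{-6}$.

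\smallskip
\textit{The range $p\le p_0$.} Let $p_1=0.9(\ln n)/m$ and $p_2=2(\ln n)/m$. In $G(p_1)$, the nodes of $B$ are isolated independently, each with probability $n^{-0.9+o(1)}$. Any node is light in $G(p_1)$ with probability at most $n^{-0.9+o(1)}$, even if one specified link is ignored. It is light in $G(p_2)$ with probability at most $n^{-2+o(1)}$. Hence w.h.p.:
\begin{itemize}
\item $G(p_1)$ has an isolated node, and has at most $n^{0.2}$ light nodes;
\item no two of these light nodes are linked in $G(p_2)$, since the expected number of such links is at most $mn\,p_2\,n^{-1.8+o(1)}=o(1)$;
\item $G(p_2)$ has no light node.
\end{itemize}
So every $G_L$ without isolated nodes has at most $\sqrt L$ light nodes, no two of them linked.

By Chernoff's bound, $\Delta_A\le6np+\ln^2n$ and $\Delta_B\le6mp+\ln^2n$ outside a negligible event. Then $J\le(36p+o(1))L\le\delta L$. Given its degrees, $G_L$ is uniformly distributed, so $(*)$ applies. Its failure probabilities sum to $\sum_{L\ge n}O(L^{-2})=o(1)$.

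\smallskip
\textit{The range $p_0\le p\le1-p_0$.} We work in $G(p)$, with implied constants depending on $\kappa$. By Hoeffding's inequality, outside a negligible event all degrees are $1+o(1)$ times their means, and
\[
\big|e(S,T)-p|S||T|\big|\le\sqrt{N|S||T|}\qquad\text{for all }S,T .
\]
(Each of the $2^N$ pairs fails with probability at most $2e^{-2N}$.) All degrees are of order $N$, so $|S||T|=O(u)$, and $st/L=p|S||T|+o(u)$. Therefore
\[
|D|\le o(u)+O(\sqrt{Nu})\le\eta u+O(N),
\]
and $\Gamma=O(N)$ by Lemma~\ref{counts}(i). The same bound gives $|D|\le w/256$ for $w\ge N^{3/2}$. For smaller $w$ we have $|D|\le\max(|S||T|,st/L)=O(w^2/N^2)=o(w)$. Thus $\sigma\le\frac14$.

For a fixed colouring the $h_j$ are independent. Up to a shift, each is a Bernoulli sum of variance $mp(1-p)$, so $\Pr(|h_j|\le n^{1/4})=O(n^{-1/4})$ by Eq.~\ref{anti}. The probability that some colouring has at least $n/2$ such nodes is at most $4^n\,O(n^{-1/4})^{n/2}$, which is negligible. Hence $I\ge n^{5/4}/2>44\Gamma$, and Theorem~\ref{criterion}(a) applies.

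\smallskip
\textit{The range $p\ge1-p_0$.} W.h.p., throughout this range every node misses at most a fraction $2p_0$ of the opposite side. Both $e(S,T)$ and $st/L$ are then within $5p_0u$ of $|S||T|$. So Eq.~\ref{quasi} holds with $K=0$, and Lemma~\ref{counts} gives $\Gamma=0$ and $\sigma\le\frac14$. If some node has odd degree, we name its side $B$. Then $I\ge1$, and Theorem~\ref{criterion}(a) applies.

A node of odd degree always exists for $L=mn-1$. For $L\le mn-2$, the network $G_L$ arises from $G_{L+2}$ by deleting a uniformly chosen pair of links. To make all degrees even, the pair must change the parity of exactly the odd-degree nodes of $G_{L+2}$. At most $N$ pairs do so, since such a pair is either a path with two prescribed ends or two disjoint links with four prescribed ends. The probability is thus $O(N/L^2)=O(n^{-3})$, and its sum over $L$ is $o(1)$. \qed

\medskip
\noindent\textbf{Proofs of the corollaries.} For Corollary~\ref{typical}, first count networks together with an ordered bipartition. Those with $|A|=m$ number $\binom Nm\binom{m(N-m)}L$. The second factor is largest at $m=\lfloor N/2\rfloor$, so the first forces $m=N/2+o(N)$ in all but a fraction $o(1)$ of cases. For such $m$, a given node is isolated with probability at most $e^{-(2+o(1))L/N}=o(1/N)$. By Theorem~\ref{process}, a fraction $1-o(1)$ of these objects are non-frustrated. Each degree is hypergeometric, with mean $(1+o(1))2L/N\to\infty$ and variance at most its mean, which gives the claim on degrees. Finally, a connected bipartite network has exactly two ordered bipartitions, and every other bipartite network has more. Both conclusions therefore persist when the bipartition is forgotten.

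For Corollary~\ref{shapes}(a), put $b=1/(\gamma-1)<1$. Then $L$ is of order $n$, the largest degree is $\Delta=O(n^b)$, and $J=O(n^b\Delta^{1-b})=o(n)$. The Gale--Ryser conditions for realisability are $\sum_{i\le r}k_i\le\sum_j\min(k_j,r)$ for $1\le r\le n$. For $r\ge\Delta$ the right-hand side equals $L$. For $r<\Delta$ the left-hand side is at most $J\le n$, while the right-hand side is at least $n$. So the degrees are realisable, and Theorem~\ref{degrees}(a) applies with $\ell=0$.

For part (b), a random $d$-regular bipartite network has no ring shorter than $g$ with probability bounded away from zero, for fixed $d$ and $g$~\cite{mww}. By Theorem~\ref{degrees}(b), almost all of these networks are non-frustrated. \qed

\begin{thebibliography}{99}\small
\bibitem{ling} S. Ling, R. Xu, A. S. Bandeira, On the landscape of synchronization networks: a perspective from nonconvex optimization, \textit{SIAM J. Optim.} 29, 1879 (2019).
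\bibitem{kst} M. Kassabov, S. H. Strogatz, A. Townsend, Sufficiently dense Kuramoto networks are globally synchronizing, \textit{Chaos} 31, 073135 (2021).
\bibitem{critical} The critical connectivity of Kuramoto networks is $0.6929077\ldots$, preprint, arXiv:2612.25900 (2026).
\bibitem{abdalla} P. Abdalla, A. S. Bandeira, M. Kassabov, V. Souza, S. H. Strogatz, A. Townsend, Expander graphs are globally synchronizing, \textit{Adv. Math.} 488, 110773 (2026).
\bibitem{jms} V. Jain, C. Mizgerd, M. Sawhney, The random graph process is globally synchronizing, \textit{Bull. Lond. Math. Soc.} 58, e70226 (2026).
\bibitem{mcrae} A. D. McRae, Benign landscapes for synchronization on spheres via normalized Laplacian matrices, arXiv:2503.18801 (2025).
\bibitem{cubic} C. Carvallo, P. Groisman, D. Mitsche, Random 3-regular graphs are not globally synchronizing, arXiv:2610.09135 (2026).
\bibitem{lev} Z. Levnaji\'c, Evolutionary design of non-frustrated networks of phase-repulsive oscillators, arXiv:1210.2786 (2012).
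\bibitem{wu} H. Wu, Simple cuts, simple landscapes: global synchronization and rank-width-one matrices, arXiv:2610.38670 (2026).
\bibitem{gao} P. Gao, Y. Ohapkin, Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity, arXiv:2007.02216 (2020).
\bibitem{bbv} I. Bez\'akov\'a, N. Bhatnagar, E. Vigoda, Sampling binary contingency tables with a greedy start, \textit{Random Struct. Algorithms} 30, 168 (2007).
\bibitem{glpr} B. Geshkovski, C. Letrouit, Y. Polyanskiy, P. Rigollet, A mathematical perspective on Transformers, arXiv:2312.10794 (2023).
\bibitem{vm} V. A. Vatutin, V. G. Mikhailov, Limit theorems for the number of empty cells in an equiprobable scheme for group allocation of particles, \textit{Theory Probab. Appl.} 27, 734 (1983).
\bibitem{lys} H. Liu, M.-C. Yue, A. M.-C. So, On the estimation performance and convergence rate of the generalized power method for phase synchronization, \textit{SIAM J. Optim.} 27, 2426 (2017).
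\bibitem{bl} Y. Bilu, N. Linial, Lifts, discrepancy and nearly optimal spectral gap, \textit{Combinatorica} 26, 495 (2006).
\bibitem{butler} S. Butler, Using discrepancy to control singular values for nonnegative matrices, \textit{Linear Algebra Appl.} 419, 486 (2006).
\bibitem{cook} N. A. Cook, On the singularity of adjacency matrices for random regular digraphs, \textit{Probab. Theory Relat. Fields} 167, 143 (2017).
\bibitem{bdh} G. Brito, I. Dumitriu, K. D. Harris, Spectral gap in random bipartite biregular graphs and applications, \textit{Combin. Probab. Comput.} 31, 229 (2022).
\bibitem{mww} B. D. McKay, N. C. Wormald, B. Wysocka, Short cycles in random regular graphs, \textit{Electron. J. Combin.} 11, R66 (2004).
\end{thebibliography}

\end{document}
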